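\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Gg}{\Gamma_{\frac{\gamma}{2}}}

\title{A short derivation of the law of Gaussian multiplicative chaos\\ on the unit interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Remy and Zhu for the moments of the mass of Gaussian
multiplicative chaos (GMC) on $[0,1]$ with insertions at both endpoints, in the full range of
parameters. One Gaussian integration by parts shows that the barycenter of the measure has a beta
law, and this gives a shift equation in the weight of an insertion. Scale invariance gives a shift
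equation in the order of the moment. Monotonicity and log-convexity then identify the moments. The
proof uses no hypergeometric equation, no fusion asymptotics and no reflection coefficient.
\end{abstract}

\section{Introduction and main result}

Gaussian multiplicative chaos, constructed by Kahane \cite{Kah}, is the random measure obtained by
exponentiating a log-correlated Gaussian field. The model on the unit interval, studied by Bacry and
Muzy \cite{BM}, is one of the few for which the law of the total mass is known. Its positive integer
moments are Selberg integrals. A continuation of these integrals to moments of any order was
conjectured by Fyodorov, Le Doussal and Rosso \cite{FLR} and by Ostrovsky \cite{Ost}; see
\cite{OstRev} for a survey.

Remy and Zhu proved this conjecture in \cite{RZ}. They followed the method of conformal field theory
that had led to the DOZZ formula \cite{KRV} and to the Fyodorov--Bouchaud formula \cite{Remy}: two
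auxiliary functions are shown to solve hypergeometric equations, and their asymptotics yield four
shift equations. The result was later generalized in \cite{RZ2}, which takes \cite{RZ} as an input.
On the circle Chhaibi and Najnudel \cite{CN} found another approach, based on orthogonal polynomials.
On the interval we know of no proof other than that of \cite{RZ}. The purpose of this paper is to
give one that uses only the basic properties of GMC.

We now fix the setting. Let $\gamma\in(0,2)$, let $X$ be the centered Gaussian field on $[0,1]$ with
covariance $\E[X(x)X(y)]=-2\ln|x-y|$, and let
\begin{equation}\label{gmc}
\mu(dx):=\lim_{\delta\to0}\mu_\delta(dx),\qquad
\mu_\delta(dx):=e^{\frac\gamma2X_\delta(x)-\frac{\gamma^2}{8}\E[X_\delta(x)^2]}\,dx,
\end{equation}
where $X_\delta$ is a mollification of $X$ (see appendix \ref{sec_facts}). The objects of study are
\[
Z_{a,b}:=\int_0^1x^a(1-x)^b\,\mu(dx),\qquad M(p,a,b):=\E[Z_{a,b}^{\,p}],
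\]
for real $a,b$ and complex $p$ such that
\begin{equation}\label{bounds}
a,b>-1-\frac{\gamma^2}{4},\qquad
\operatorname{Re}p<\frac4{\gamma^2}\wedge\Big(1+\frac4{\gamma^2}(1+a)\Big)
\wedge\Big(1+\frac4{\gamma^2}(1+b)\Big).
\end{equation}
The double gamma function $\Gg$ in the next statement is defined in appendix \ref{sec_special}.

\begin{theorem}[Remy--Zhu \cite{RZ}]\label{main}
For $\gamma\in(0,2)$ and $p,a,b$ as in \eqref{bounds}, the moment $M(p,a,b)$ exists and equals
\begin{footnotesize}
\[
\frac{(2\pi)^p\,\Gg(\frac2\gamma(a+1)-(p-1)\frac\gamma2)\,\Gg(\frac2\gamma(b+1)-(p-1)\frac\gamma2)\,
\Gg(\frac2\gamma(a+b+2)-(p-2)\frac\gamma2)\,\Gg(\frac2\gamma-p\frac\gamma2)}
{(\frac\gamma2)^{p\frac{\gamma^2}4}\,\Gamma(1-\frac{\gamma^2}4)^p\,\Gg(\frac2\gamma)\,
\Gg(\frac2\gamma(a+1)+\frac\gamma2)\,\Gg(\frac2\gamma(b+1)+\frac\gamma2)\,
\Gg(\frac2\gamma(a+b+2)-(2p-2)\frac\gamma2)}.
\]
\end{footnotesize}
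\end{theorem}

Throughout the paper we write
\[
g=\frac{\gamma^2}4\in(0,1),\qquad \tau=\frac1g,\qquad
\alpha=1+\tau(1+a),\qquad \beta=1+\tau(1+b),\qquad G(x)=\Gg\Big(\frac{\gamma x}2\Big).
\]
The bounds \eqref{bounds} then read $\alpha,\beta>0$ and
$\operatorname{Re}p<p_*:=\tau\wedge\alpha\wedge\beta$. We always assume $\alpha,\beta>0$. The
expression in Theorem \ref{main} becomes
\begin{equation}\label{candidate}
\fM(p,a,b):=c^p\,\frac{G(\alpha-p)\,G(\beta-p)\,G(\alpha+\beta-p)\,G(\tau-p)}
{G(\alpha)\,G(\beta)\,G(\alpha+\beta-2p)\,G(\tau)},\qquad
c:=\frac{2\pi}{(\frac\gamma2)^g\,\Gamma(1-g)}.
\end{equation}

\subsection{Strategy of the proof}

It is enough to treat real $p<0$, since the remaining values follow by analyticity. We need two
identities. The first concerns the barycenter of the measure $x^a(1-x)^b\mu(dx)$.

\begin{proposition}\label{prop_beta}
The random variable $B:=Z_{a+1,b}/Z_{a,b}$ has the beta density
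\[
\rho(s)=\frac{\Gamma(\alpha+\beta)}{\Gamma(\alpha)\Gamma(\beta)}\,s^{\alpha-1}(1-s)^{\beta-1},
\qquad 0<s<1,
\]
and it is independent of $T:=B(1-B)Z_{a,b}$.
\end{proposition}

Euler's beta integral then gives $M(p,a+1,b)/M(p,a,b)$. Because $M$ is monotone in $a$, this single
shift determines the dependence on $a$, and by symmetry on $b$. The second identity is
\begin{equation}\label{shift_p}
M(p-1,0,-2g)=(1+g-gp)\,M(p,0,0),\qquad p<0.
\end{equation}
It comes from computing the increments of $x\mapsto\E[\mu([0,x])^p]$ in two ways. It determines the
dependence on $p$ up to a periodic factor, which log-convexity forces to be constant.

Several ideas are borrowed. Proposition \ref{prop_beta} is a GMC version of Aomoto's integration by
parts for the Selberg integral \cite{Aom}. Gaussian integration by parts followed by symmetrization is
also the way differential equations are obtained in \cite{Remy,RZ}. The difference is that we apply it
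to a compactly supported function of two masses. The resulting equation is of first order, and every
random variable in its proof is bounded when a limit is taken, so no moment estimate is needed. The
proposition is consistent with \cite{RZ}: it writes the auxiliary function
$\E[(Z_{a+1,b}-tZ_{a,b})^p]$ of that paper as an Euler integral. On the circle, beta laws for the
Verblunsky coefficients of GMC were found in \cite{CN}. Our uniqueness arguments are modeled on the
Bohr--Mollerup theorem \cite{Artin}. Finally, the log-normal factor that we use in subsection
\ref{sec_p} appears in Ostrovsky's work \cite{OstRev}, and Remy and Zhu observed in
\cite[Section 1.3]{RZ} that removing it makes their second shift in $p$ unnecessary, provided one
appeals to Ostrovsky's construction of the candidate law. We do not need that construction.

Section \ref{sec_shift} deduces Theorem \ref{main} from Proposition \ref{prop_beta}, which is proved
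in section \ref{sec_beta}. The appendices state the standard facts on GMC and on $\Gg$ that we use,
and check the required properties of $\fM$.

\section{The two shift equations}\label{sec_shift}

By Lemma \ref{lem_finite}, $0<M(p,a,b)<\infty$ for real $p<0$. For such $p$ we set
\[
\Delta(p,a,b):=\ln M(p,a,b)-\ln\fM(p,a,b),
\]
and we show in two steps that $\Delta=0$.

\subsection{The shift in \texorpdfstring{$a$}{a}}

\begin{proposition}\label{prop_a}
For $p<0$, $\Delta(p,a,b)$ does not depend on $a$ or $b$.
\end{proposition}

\begin{proof}
We have $Z_{a,b}=T/(B(1-B))$ and $Z_{a+1,b}=T/(1-B)$. By Proposition \ref{prop_beta},
$M(p,a,b)=\E[T^p]\,\E[B^{-p}(1-B)^{-p}]$. In particular $0<\E[T^p]<\infty$, and
\[
\frac{M(p,a+1,b)}{M(p,a,b)}=\frac{\E[(1-B)^{-p}]}{\E[B^{-p}(1-B)^{-p}]}
=\frac{\Gamma(\alpha)\,\Gamma(\alpha+\beta-2p)}{\Gamma(\alpha-p)\,\Gamma(\alpha+\beta-p)}.
\]
By \eqref{cand_a}, $\fM$ satisfies the same equation, so $\Delta$ is $1$-periodic in $a$.

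Since $Z_{a,b}$ decreases with $a$ and $p<0$, the moment $M(p,a,b)$ increases with $a$. Hence for
$a<a'$ and $n\in\mathbb N$,
\[
\Delta(p,a',b)-\Delta(p,a,b)=\Delta(p,a'+n,b)-\Delta(p,a+n,b)
\ge-\ln\frac{\fM(p,a'+n,b)}{\fM(p,a+n,b)}.
\]
The right side tends to $0$ as $n\to\infty$, by the first limit in \eqref{cand_lim}. So $\Delta$ is
nondecreasing and periodic in $a$, hence constant in $a$. Both $M$ and $\fM$ are symmetric in $(a,b)$,
the former because $x\mapsto1-x$ preserves the law of $\mu$. Thus $\Delta$ is also constant in $b$.
\end{proof}

From now on we write $\Delta(p)$ for $\Delta(p,a,b)$.

\subsection{The shift in \texorpdfstring{$p$}{p}}\label{sec_p}

\begin{proposition}\label{prop_p}
For all $p<0$, $\Delta(p)=0$.
\end{proposition}

\begin{proof}
$\diamond$ \emph{Proof of \eqref{shift_p}.} The function $Y(x):=\mu([0,x])$ is continuous,
nondecreasing and positive on $[\frac12,1]$. The chain rule for Stieltjes integrals gives
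\[
Y(1)^p-Y(\tfrac12)^p=p\int_{1/2}^1Y(x)^{p-1}\,\mu(dx).
\]
Let $\zeta(p):=p(1+g-gp)$. We take expectations, and use the scaling relation \eqref{scaling} on the
left. On the right we use the Girsanov formula \eqref{girsanov} and then \eqref{scaling}. This gives
\begin{align*}
(1-2^{-\zeta(p)})\,M(p,0,0)
&=p\int_{1/2}^1\E\Big[\Big(\int_0^x(x-y)^{-2g}\,\mu(dy)\Big)^{p-1}\Big]dx\\
&=p\,M(p-1,0,-2g)\int_{1/2}^1x^{\zeta(p-1)-2g(p-1)}\,dx.
\end{align*}
The weight $b=-2g$ is admissible because $g<1$. The exponent of $x$ equals $\zeta(p)-1$, and
$\zeta(p)\neq0$. So the last integral is $(1-2^{-\zeta(p)})/\zeta(p)$, and \eqref{shift_p} follows.
By \eqref{cand_p}, $\fM$ also satisfies \eqref{shift_p}. Therefore $\Delta(p-1)=\Delta(p)$ for $p<0$.

\smallskip\noindent
$\diamond$ \emph{Convexity.} By \eqref{factor} we have
$\ln M(p,0,0)=\frac{p^2}2\gamma^2\ln2+\ln\E[W^p]$ for a positive random variable $W$. The last term
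is finite on $(-\infty,0)$, so it is smooth and convex there. Thus
$\partial_p^2\ln M(p,0,0)\ge\gamma^2\ln2$, and for all $n\in\mathbb N$,
\[
\Delta''(p)=\Delta''(p-n)\ge\gamma^2\ln2-(\partial_p^2\ln\fM)(p-n,0,0).
\]
The right side tends to $0$ as $n\to\infty$, by the second limit in \eqref{cand_lim}. So $\Delta$ is
convex and periodic, hence constant. The constant is $0$ because $M(p,0,0)$ and $\fM(p,0,0)$ both tend
to $1$ as $p\uparrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $Z=Z_{a,b}$. We have shown that $\E[Z^p]=\fM(p,a,b)$ for real $p<0$, and we extend this by
Landau's classical argument. The function $\E[Z^p\mathbf 1_{Z\le1}]$ is entire, since $Z$ has all
negative moments. Hence $\fM(p,a,b)-\E[Z^p\mathbf 1_{Z\le1}]$ is holomorphic on
$\{\operatorname{Re}p<p_*\}$. It equals $\E[Z^p\mathbf 1_{Z>1}]$ for $p<0$, so its Taylor series at
$-1$ is
\[
\sum_{n\ge0}\frac{(p+1)^n}{n!}\,\E\big[Z^{-1}(\ln Z)^n\mathbf 1_{Z>1}\big].
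\]
For $-1<p<p_*$ this series converges to the function. Its terms are nonnegative, so its sum is also
$\E[Z^p\mathbf 1_{Z>1}]$. Thus $\E[Z^p]=\fM(p,a,b)<\infty$ for all real $p<p_*$. Both sides are then
holomorphic on $\{\operatorname{Re}p<p_*\}$, and so they agree there.
\end{proof}

\section{Proof of the beta law}\label{sec_beta}

In this section we prove Proposition \ref{prop_beta}. We set $f(x):=x(1-x)$.

\begin{lemma}\label{lem_ibp}
Let $w\in C^1([0,1])$ be strictly positive, and let $P=\int(1-x)w\,d\mu$ and $R=\int xw\,d\mu$. For
every $F\in C_c^\infty((0,\infty)^2)$,
\begin{equation}\label{ibp}
\E\Big[F(P,R)\int_0^1(fw)'\,d\mu\Big]=g\,\E\big[P^2\,\partial_1F(P,R)-R^2\,\partial_2F(P,R)\big].
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta$ be the mollifier of appendix \ref{sec_facts} and let $\ell:=\ln|\cdot|*\theta*\theta$,
which is smooth and even. The smooth field $\phi_\delta:=\frac\gamma2X_\delta$ has covariance
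$K_\delta(x-y)$, where $K_\delta(x)=-2g(\ell(x/\delta)+\ln\delta)$. Therefore
\begin{equation}\label{kernel}
K_\delta'(0)=0,\qquad K_\delta'(x)=-\frac{2g}{x}\,k\Big(\frac x\delta\Big)\quad(x\ne0),
\qquad\text{where } k(x):=x\,\ell'(x).
\end{equation}
The function $k$ is even and continuous. For $|x|>2$ it equals
$\int\frac{x}{x-u}(\theta*\theta)(u)\,du$. So $k$ tends to $1$ at infinity and is bounded.

Let $\nu_\delta=w\mu_\delta$ and $\nu=w\mu$. Let $F_\delta$, $\partial_1F_\delta$,
$\partial_2F_\delta$ be the values of $F$, $\partial_1F$, $\partial_2F$ at the point
$(\int(1-x)\,d\nu_\delta,\int x\,d\nu_\delta)$. As a functional of $\phi_\delta$, the derivative of
$F_\delta$ in a direction $\kappa$ is $\int\kappa D\,d\nu_\delta$, where
\[
D(y):=(1-y)\,\partial_1F_\delta+y\,\partial_2F_\delta .
\]
The variance of $\phi_\delta$ is constant and $f(0)=f(1)=0$. An ordinary integration by parts thus
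gives $\int(fw)'\,d\mu_\delta=-\int f\phi_\delta'\,d\nu_\delta$. For each $x$ we now apply the
Gaussian integration by parts formula \eqref{gaussian} to $\xi=\phi_\delta'(x)$ and
$\Psi=e^{\phi_\delta(x)}F_\delta$. Here $\kappa(y)=K_\delta'(x-y)$, and the factor
$e^{\phi_\delta(x)}$ produces no term because $K_\delta'(0)=0$. We obtain
\begin{align}
\E\Big[F_\delta\int(fw)'\,d\mu_\delta\Big]
&=-\E\iint f(x)D(y)K_\delta'(x-y)\,\nu_\delta(dx)\nu_\delta(dy)\nonumber\\
&=g\,\E\iint\frac{f(x)D(y)-f(y)D(x)}{x-y}\,k\Big(\frac{x-y}\delta\Big)\,
\nu_\delta(dx)\nu_\delta(dy),\label{ibp_delta}
\end{align}
where the second line uses \eqref{kernel} and symmetrization in $(x,y)$. The quotient factorizes:
\begin{equation}\label{algebra}
\frac{f(x)D(y)-f(y)D(x)}{x-y}=(1-x)(1-y)\,\partial_1F_\delta-xy\,\partial_2F_\delta .
\end{equation}

Let $\delta\to0$ along a sequence for which $\mu_\delta\to\mu$ weakly, almost surely. Then
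$\nu_\delta^{\otimes2}\to\nu^{\otimes2}$ weakly. For $\eta>0$ we have $k(\frac{x-y}\delta)\to1$
uniformly on $\{|x-y|>\eta\}$, so
\[
\limsup_{\delta\to0}\iint\Big|k\Big(\frac{x-y}\delta\Big)-1\Big|\,d\nu_\delta^{\otimes2}
\le\|k-1\|_\infty\;\nu^{\otimes2}(|x-y|\le\eta).
\]
The right side tends to $0$ with $\eta$ because $\nu$ has no atoms. Together with \eqref{algebra},
this shows that the random variables on the two sides of \eqref{ibp_delta} converge almost surely to
those on the two sides of \eqref{ibp}. They are also bounded by a deterministic constant. Indeed
$|(fw)'|\le Cw$, and since $F$ has compact support they vanish when $\nu_\delta([0,1])$ exceeds a
constant depending only on $F$. Bounded convergence gives \eqref{ibp}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_beta}]
$\diamond$ \emph{Adding the insertions.} We apply Lemma \ref{lem_ibp} to
$w_\epsilon(x)=(x+\epsilon)^a(1-x+\epsilon)^b$ with $0<\epsilon<1$. The ratio
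\[
\frac{(fw_\epsilon)'}{w_\epsilon}=1-2x+a\,\frac{x(1-x)}{x+\epsilon}-b\,\frac{x(1-x)}{1-x+\epsilon}
\]
is bounded by $1+|a|+|b|$ in absolute value. As $\epsilon\to0$ it converges on $(0,1)$ to
$(a+1)(1-x)-(b+1)x$. Moreover $w_\epsilon\le Cx^{a\wedge0}(1-x)^{b\wedge0}$, which is almost surely
$\mu$-integrable by Lemma \ref{lem_finite}. Hence the random variables in \eqref{ibp} converge almost
surely. As before, they are uniformly bounded because $F$ has compact support. In the limit, with now
$P=Z_{a,b+1}$ and $R=Z_{a+1,b}$,
\begin{equation}\label{stein}
\E\big[\big((a+1)P-(b+1)R\big)F(P,R)\big]=g\,\E[(VF)(P,R)],\qquad V:=P^2\partial_P-R^2\partial_R .
\end{equation}

\noindent
$\diamond$ \emph{Solving \eqref{stein}.} Since $P+R=Z_{a,b}$, we have
\[
\frac1T=\frac1P+\frac1R,\qquad B=\frac TP,\qquad 1-B=\frac TR .
\]
These formulas define a diffeomorphism $(P,R)\mapsto(B,T)$ from $(0,\infty)^2$ onto
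$(0,1)\times(0,\infty)$. From $V(1/P)=-1$ and $V(1/R)=1$ we get $VT=0$ and $VB=-T$. Take
$F=u(B)v(T)/T$ with $u\in C_c^\infty((0,1))$ and $v\in C_c^\infty((0,\infty))$. Then
$VF=-u'(B)v(T)$, and \eqref{stein} becomes
\[
\E\Big[\Big(u'(B)+\Big(\frac{\alpha-1}{B}-\frac{\beta-1}{1-B}\Big)u(B)\Big)v(T)\Big]=0 .
\]
With $u=\psi/\rho$, this says that $\E[\psi'(B)\rho(B)^{-1}v(T)]=0$ for all
$\psi\in C_c^\infty((0,1))$. In other words, the locally finite measure
$\rho(s)^{-1}\E[v(T);B\in ds]$ on $(0,1)$ has zero derivative in the sense of distributions. It is
therefore a multiple of Lebesgue measure, that is, $\E[v(T);B\in ds]=C_v\,\rho(s)\,ds$. Integrating
over $s$ gives $C_v=\E[v(T)]$. Since $v$ is arbitrary, $B$ has density $\rho$ and is independent
of $T$.
\end{proof}

\appendix

\section{Standard facts on GMC}

\subsection{Statement of the results used}\label{sec_facts}

The Fourier series
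\begin{equation}\label{cosine}
-\ln|2\cos s-2\cos t|=\sum_{n\ge1}\frac2n\cos(ns)\cos(nt)
\end{equation}
shows that $-2\ln|x-y|$ is a covariance kernel on any interval of length $4$. We may thus take $X$ to
be defined on $(-\frac32,\frac52)$. Fix a smooth even probability density $\theta$ supported in
$[-1,1]$. For $0<\delta<1$ let $X_\delta=X*\delta^{-1}\theta(\cdot/\delta)$, a smooth field on
$[0,1]$. Facts (i)--(iii) below belong to the general theory of subcritical chaos; see \cite{Ber},
\cite[Chapter 3]{BP} and \cite{RV}.

\smallskip\noindent
\textbf{(i) Convergence.} The limit \eqref{gmc} holds in probability for the weak topology of measures
on $[0,1]$. It does not depend on $\theta$, and $\E[\mu(dx)]=dx$.

\smallskip\noindent
\textbf{(ii) Atoms and negative moments.} Almost surely $\mu$ has no atoms. For every interval $I$ of
positive length and every $p<0$, $\E[\mu(I)^p]<\infty$.

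\smallskip\noindent
\textbf{(iii) Girsanov formula.} For every measurable $H\ge0$,
\begin{equation}\label{girsanov}
\E\int_0^1H(x,\mu)\,\mu(dx)=\int_0^1\E\big[H\big(x,|x-\cdot|^{-2g}\mu\big)\big]\,dx .
\end{equation}

\noindent
\textbf{(iv) Scaling} \cite{BM}\textbf{.} Let $0<r\le1$. Comparing covariances,
$\frac\gamma2X(r\,\cdot)$ has the law of $\frac\gamma2X+\Omega$, where
$\Omega\sim\mathcal N(0,2g\ln\frac1r)$ is independent of $X$. So for measurable $h\ge0$ the integral
$\int_0^rh(y/r)\mu(dy)$ has the law of $r^{1+g}e^{\Omega}\int_0^1h\,d\mu$. For real $p$ this gives
\begin{equation}\label{scaling}
\E\Big[\Big(\int_0^rh(y/r)\,\mu(dy)\Big)^p\Big]=r^{\zeta(p)}\,\E\Big[\Big(\int_0^1h\,d\mu\Big)^p\Big],
\qquad\zeta(p)=p(1+g-gp).
\end{equation}

\noindent
\textbf{(v) The log-normal factor.} By \eqref{cosine}, $-2g\ln|4x-4y|$ is a covariance kernel on
$(0,1)$. It differs from the covariance of $\frac\gamma2X$ by the constant $2g\ln4=\gamma^2\ln2$. So
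on $(0,1)$ the field $\frac\gamma2X$ has the law of the sum of a field with this kernel and an
independent constant $N\sim\mathcal N(0,\gamma^2\ln2)$. Factoring $e^N$ out of \eqref{gmc} gives
\begin{equation}\label{factor}
Z_{0,0}\overset{\text{law}}{=}e^{N}W,\qquad W>0\text{ independent of }N.
\end{equation}

\noindent
\textbf{(vi) Gaussian integration by parts.} Let a real variable $\xi$ and a continuous process $\phi$
on $[0,1]$ be jointly Gaussian and centered, and let $\kappa(y)=\E[\xi\phi(y)]$. Let $\Psi$ be a $C^1$
functional on $C([0,1])$ such that $\Psi$ and its derivative are bounded by $Ce^{C\|\phi\|_\infty}$.
Then
\begin{equation}\label{gaussian}
\E[\xi\,\Psi(\phi)]=\E\Big[\frac{d}{dt}\Big|_{t=0}\Psi(\phi+t\kappa)\Big].
\end{equation}
This is the derivative at $t=0$ of the Cameron--Martin formula
$\E[e^{t\xi-t^2\E[\xi^2]/2}\Psi(\phi)]=\E[\Psi(\phi+t\kappa)]$.

\subsection{Finiteness of the mass}

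The following lemma is well known, and we include its short proof.

\begin{lemma}\label{lem_finite}
If $a,b>-1-g$, then $0<Z_{a,b}<\infty$ almost surely, and $\E[Z_{a,b}^{\,p}]<\infty$ for all $p<0$.
\end{lemma}

\begin{proof}
Since $Z_{a,b}\ge C^{-1}\mu([\frac14,\frac34])$, positivity and the negative moments follow from (ii).
Let $0<s<1\wedge\alpha$, so that $\E[Z_{0,0}^s]\le1$ by (i). We cut $(0,\frac12]$ into dyadic
intervals and use the subadditivity of $t\mapsto t^s$ and \eqref{scaling}:
\[
\E\Big[\Big(\int_0^{1/2}x^a\,d\mu\Big)^s\Big]\le C\sum_{n\ge1}2^{-nas}\,\E\big[\mu([0,2^{-n}])^s\big]
\le C\sum_{n\ge1}2^{-ngs(\alpha-s)}<\infty .
\]
The endpoint $1$ is treated symmetrically.
\end{proof}

\section{The double gamma function}\label{sec_special}

Let $Q=\frac\gamma2+\frac2\gamma$. For $\operatorname{Re}x>0$ one defines
\begin{equation}\label{double_gamma}
\ln\Gg(x)=\int_0^\infty\frac{dt}t\left[\frac{e^{-xt}-e^{-\frac{Qt}2}}
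{(1-e^{-\frac{\gamma t}2})(1-e^{-\frac{2t}\gamma})}-\frac{(\frac Q2-x)^2}2e^{-t}
+\frac{x-\frac Q2}t\right].
\end{equation}
The integral converges locally uniformly. So $\Gg$ is holomorphic and has no zeros on this half-plane,
and it is positive on $(0,\infty)$. In particular $\fM$ is holomorphic in $p$ on
$\{\operatorname{Re}p<p_*\}$. The two classical functional equations of $\Gg$ (see the appendix of
\cite{Nak}), written for $G(x)=\Gg(\frac{\gamma x}2)$, are
\begin{equation}\label{G_shifts}
\lambda(x):=\frac{G(x)}{G(x+1)}=\frac{\Gamma(gx)}{\sqrt{2\pi}}\Big(\frac\gamma2\Big)^{\frac12-gx},
\qquad
\frac{G(x)}{G(x+\tau)}=\frac{\Gamma(x)}{\sqrt{2\pi}}\Big(\frac\gamma2\Big)^{x-\frac12}.
\end{equation}

\begin{lemma}
For $p<0$ and $a,b>-1-g$, the function $\fM$ of \eqref{candidate} satisfies
\begin{gather}
\frac{\fM(p,a+1,b)}{\fM(p,a,b)}
=\frac{\Gamma(\alpha)\,\Gamma(\alpha+\beta-2p)}{\Gamma(\alpha-p)\,\Gamma(\alpha+\beta-p)},
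\label{cand_a}\\[2pt]
\fM(p-1,0,-2g)=(1+g-gp)\,\fM(p,0,0),\label{cand_p}\\[2pt]
\lim_{a\to\infty}\partial_a\ln\fM(p,a,b)=0,\qquad
\lim_{p\to-\infty}\partial_p^2\ln\fM(p,a,b)=\gamma^2\ln2.\label{cand_lim}
\end{gather}
\end{lemma}

\begin{proof}
Replacing $a$ by $a+1$ replaces $\alpha$ by $\alpha+\tau$. Four uses of the second equation in
\eqref{G_shifts} give \eqref{cand_a}, as the powers of $\frac\gamma2$ and of $2\pi$ cancel.

In \eqref{cand_p} we have $(\alpha,\beta)=(\tau+1,\tau-1)$ on the left and
$(\alpha,\beta)=(\tau+1,\tau+1)$ on the right. After cancelling common factors,
\[
\frac{\fM(p-1,0,-2g)}{\fM(p,0,0)}
=\frac1c\,\frac{G(\tau+2-p)}{G(\tau+1-p)}\,\frac{G(2\tau+1-p)}{G(2\tau+2-p)}\,
\frac{G(\tau+1)}{G(\tau-1)}
=\frac{\lambda(2\tau+1-p)}{\lambda(\tau+1-p)}\cdot\frac1{c\,\lambda(\tau-1)\lambda(\tau)} .
\]
The first equation in \eqref{G_shifts} gives $\lambda(x+\tau)/\lambda(x)=\frac2\gamma\,gx$ and
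$c\,\lambda(\tau-1)\lambda(\tau)=\frac2\gamma$. So the ratio equals $g(\tau+1-p)=1+g-gp$.

For \eqref{cand_lim} we differentiate \eqref{double_gamma} twice and use
$\int_0^\infty(e^{-xt}-e^{-t})\frac{dt}t=-\ln x$. This gives
\[
(\ln\Gg)''(x)=-\ln x+\int_0^\infty e^{-xt}
\left[\frac t{(1-e^{-\frac{\gamma t}2})(1-e^{-\frac{2t}\gamma})}-\frac1t\right]dt .
\]
The bracket is $O(1+t)$ on $(0,\infty)$. Hence $L:=(\ln G)''$ satisfies
$L(x)=-g\ln\frac{\gamma x}2+O(1/x)$ as $x\to\infty$. Now
\begin{align*}
\partial_a\ln\fM&=\tau\int_0^{-p}\big(L(\alpha+s)-L(\alpha+\beta-p+s)\big)\,ds,\\
\partial_p^2\ln\fM&=L(\alpha-p)+L(\beta-p)+L(\alpha+\beta-p)+L(\tau-p)-4L(\alpha+\beta-2p).
\end{align*}
The first expression tends to $0$ as $a\to\infty$. The second tends to $4g\ln2=\gamma^2\ln2$ as
$p\to-\infty$.
\end{proof}

\end{document}
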